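\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dl}{d\log}
\newcommand{\cO}{{\cal O}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\begin{center}
\large\bf Birationally superrigid complete intersections\\
with a singular point: the sharp bound
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Let $V$ be a general Fano complete intersection of index 1 and dimension at least 26 whose equations have prescribed multiplicities at a terminal singular point. We show that $V$ is birationally superrigid if and only if the blow up of that point has discrepancy at least 2. The codimension and the degrees are arbitrary. Non-singular points are treated by multiplier ideals and the Demailly--Pham inequality. The singular point is treated by moving valuations along lines on the exceptional divisor.

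Bibliography: 20 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over ${\mathbb C}$. Take integers $M\geqslant4$, $k\geqslant1$ and $d_1,\dots,d_k\geqslant2$ with $\sum d_i=M+k$, and a point $o\in{\mathbb P}={\mathbb P}^{M+k}$. Let $1\leqslant\xi_i\leqslant d_i$ be integers, not all equal to 1. Consider the linear space of tuples $\underline f=(f_1,\dots,f_k)$ of forms with $\deg f_i=d_i$ and $\mult_of_i\geqslant\xi_i$. Let ${\cal H}(\underline\xi)$ be its open subset where $\mult_of_i=\xi_i$ and
$$
V=V(\underline f)=\{f_1=\dots=f_k=0\}
$$
is a complete intersection of dimension $M$, non-singular outside $o$. It is non-empty by Bertini's theorem. By Grothendieck's theorem \cite{CL} the variety $V$ is factorial, and its Picard group is generated by the hyperplane class $H=-K_V$. Put
$$
d=d_1\cdots d_k,\qquad m=\sum_{i=1}^k(d_i-\xi_i)\leqslant M-1.
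$$
For general $\underline f$ the blow up of $o$ is a resolution with discrepancy $m-1$, so $V$ is terminal exactly when $m\geqslant2$.\medskip

{\bf Theorem 0.1.} {\it Let $M\geqslant26$ and $m\geqslant2$. For all $\underline f$ in a non-empty Zariski open subset of ${\cal H}(\underline\xi)$, the variety $V(\underline f)$ is birationally superrigid if and only if $m\geqslant3$.}\medskip

Pukhlikov \cite{P17} proved superrigidity of the general $V(\underline f)$, $k\geqslant2$, under the three assumptions
$$
M\geqslant2k+1,\qquad m\geqslant2l+3,
$$
$$
\sum_{i=1}^k[(d_i+1)(d_i+2)-\xi_i(\xi_i+1)]\geqslant4M+2\max d_i+2c_*-2k,
$$
where $l=\sharp\{i\,|\,\xi_i\geqslant2\}$ and $c_*=\sharp\{i\,|\,\xi_i=d_i\}$. Theorem 0.1 removes the first and the third, and replaces the second by a necessary and sufficient condition. For example, take $M$ general quadrics in ${\mathbb P}^{2M}$ through $o$, of which $l$ are cones with vertex $o$. Their intersection is superrigid for $1\leqslant l\leqslant M-3$, and is not for $l=M-2$.\medskip

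{\bf Remark 0.1.} The bound $M\geqslant26$ comes from the method. It leaves out finitely many pairs $(\underline d,\underline\xi)$. Some of them are covered by \cite{P02,P17}; we do not prove superrigidity for the others.\bigskip

{\bf 0.2. Regular complete intersections.} In affine coordinates $z_*$ centred at $o$ write $f_i=q_{i,\xi_i}+\dots+q_{i,d_i}$, where $q_{i,j}$ is homogeneous of degree $j$.\medskip

(R0.1) The forms $q_{i,\xi_i}$ define a non-singular complete intersection $Q\subset{\mathbb P}^{M+k-1}$ of codimension $k$.\medskip

(R0.2) All the forms $q_{i,j}$ together define a non-singular complete intersection $\Gamma\subset{\mathbb P}^{M+k-1}$ of codimension $m+k$.\medskip

Then $Q$ is the exceptional divisor of the blow up $V^+\to V$ of $o$. It has dimension $M-1$ and index $m$.

Let $p$ be a non-singular point of any complete intersection $X$. In affine coordinates centred at $p$, write its $i$-th equation as a sum $\Phi_{i,1}+\Phi_{i,2}+\dots$ of homogeneous components. We call the restrictions $\Phi_{i,a}|_{T_pX}$, $a\geqslant2$, the {\it local forms} at $p$. They define the scheme $F_p\subset{\mathbb P}(T_pX)$ of lines on $X$ through $p$. A common zero of a tuple of forms is {\it simple} if their differentials at that point are linearly independent. The next condition is imposed only when $m\geqslant3$.\medskip

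(R0.3) For every $x\in Q$ and every hyperplane $\Lambda\subset T_xQ$, the simple zeros of the local forms of $Q$ at $x$, restricted to $\Lambda$, span a vector space of dimension greater than $\frac12\dim Q$.\medskip

At every point $p\in V$, $p\neq o$, we impose two conditions.\medskip

(R1) $\dim F_p\leqslant1$.\medskip

(R2) Every non-trivial linear combination of the $k$ quadratic forms $\Phi_{i,2}|_{T_pV}$ has rank at least 3.\medskip

Unlike the corresponding condition in \cite{P17}, (R1) allows $V$ to contain planes.\medskip

{\bf Definition 0.1.} A tuple $\underline f\in{\cal H}(\underline\xi)$ satisfying these conditions is called {\it regular}.\medskip

{\bf Theorem 0.2.} {\it For $M\geqslant26$ the set of regular tuples contains a non-empty Zariski open subset of ${\cal H}(\underline\xi)$.}\bigskip

{\bf 0.3. Birational superrigidity.} Let $V$ be terminal. A {\it maximal singularity} of a mobile linear system $\Sigma\subset|nH|$ is an exceptional prime divisor $E$ over $V$ with $\ord_E\Sigma>n\,a(E,V)$, where $a(E,V)$ is the discrepancy. The variety $V$ is birationally superrigid if and only if no mobile system on it has a maximal singularity; see \cite[Theorem 1.26]{CS} and \cite[Chapter 2]{P13}. Theorem 0.1 is the combination of Theorem 0.2 and the next statement.\medskip

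{\bf Theorem 0.3.} {\it Let $M\geqslant26$ and let $\underline f$ be regular. Then $V(\underline f)$ is birationally superrigid if $m\geqslant3$, and is not if $m=2$.}\medskip

Superrigidity has the usual consequences \cite[Chapter 2]{P13}.\medskip

{\bf Corollary 0.1.} {\it If $M\geqslant26$, $m\geqslant3$ and $\underline f$ is regular, then every birational map from $V$ to the total space of a Mori fibre space is an isomorphism. In particular, $V$ is non-rational and $\operatorname{Bir}V=\operatorname{Aut}V$.}\bigskip

{\bf 0.4. The structure of the proof.} In Section 1 we exclude maximal singularities whose centre is not $o$. Under (R1), the hypertangent bound is too weak by a factor of 4 to contradict the $4n^2$-inequality. We recover this factor from a multiplier ideal whose zero set has dimension at most $(M+1)/2$.

In Section 2 we exclude the point $o$. For $3\leqslant m\leqslant M-2$ we show that $(V,\frac1nD)$ has no non-canonical singularity with centre $o$ for {\it any} $D\in|nH|$. The main step is a bound for log canonical thresholds on $Q$ (Theorem 2.1). Section 3 contains the proof of Theorem 0.2.\bigskip

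{\bf 0.5. Historical remarks.} For hypersurfaces the condition $m\geqslant3$ was known to be sufficient: for general ones by \cite{P02}, and for all those with ordinary singularities and $M\geqslant250$ by \cite{Z2}. In higher codimension, besides \cite{P17}, there is the theorem of Liu and Zhuang \cite{LZ}. It needs no generality, but for ordinary singularities it assumes that $m\geqslant4k+2$ and that $M$ is large in terms of $k$. Evans and Pukhlikov \cite{EP} treat multi-quadratic singularities, again for $M$ large in terms of $k$.

Hypertangent divisors and the count in Subsection 3.1 are Pukhlikov's techniques \cite{P01,P13}. The idea of applying Nadel vanishing to a multiple of the mobile boundary is taken from Zhuang \cite{Z1}. Proposition 1.1 is an analogue of a result of \cite{dFEM} for the projective space, and its proof is in the spirit of Ein \cite{Ein}. Families of rational curves were used to bound log canonical thresholds by Hwang \cite{Hw}. Subsection 2.2 is an elementary case of Temkin's theory of norms on differential forms \cite{Tem}. For multiplier ideals, Castelnuovo--Mumford regularity and inversion of adjunction we refer to \cite{Laz}.

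\section{Maximal singularities outside\\ the singular point}

In this section $M\geqslant26$, $m\geqslant2$ and $\underline f$ is regular. We study multiplier ideals on complete intersections (Subsection 1.1) and bound multiplicities (Subsection 1.2). In Subsections 1.3 and 1.4 we deduce that every maximal singularity has centre $o$.\bigskip

{\bf 1.1. Multiplier ideals.} Let $X\subset{\mathbb P}^s$ be a non-singular complete intersection of dimension $r\geqslant5$, given by equations of degrees at least 2. Let $\Delta\sim_{\mathbb Q}\lambda H$ be an effective ${\mathbb Q}$-divisor. Denote by $W$ the subscheme defined by the multiplier ideal $\cJ(X,\Delta)$, and by $e$ its codimension.\medskip

{\bf Proposition 1.1.} {\it If $\dim W>r/2$, then $e\leqslant\lambda$. If moreover $\lambda<e+1$, then $H^{r-e}(\cO_W(K_X+eH))\neq0$.}\medskip

{\bf Proof.} By the Kodaira and Nadel vanishing theorems,
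\begin{equation}\label{van}
H^q(\cO_W(K_X+tH))=0\quad\mbox{for } q\geqslant1,\ t>\lambda.
\end{equation}
Let $\pi\colon\widetilde B\to B$ be a resolution of a component $B\subset W$ of dimension $r-e$. The map $\Omega_X^{r-e}\otimes\cO_W\to\pi_*\omega_{\widetilde B}$ is surjective at the generic point of $B$, hence surjective on $H^{r-e}$. By Grauert--Riemenschneider vanishing, $H^{r-e}(\pi_*\omega_{\widetilde B})={\mathbb C}$. So $H^{r-e}(\Omega_X^{r-e}\otimes\cO_W)\neq0$.

Let ${\cal N}$ be the normal bundle of $X$, let ${\cal E}=\cO_X(1)^{s+1}$, and let ${\cal T}$ be the kernel of the Jacobian surjection ${\cal E}\to{\cal N}$. As $T_X$ is a quotient of ${\cal T}$, the bundle $\Omega_X^{r-e}$ is a quotient of $\wedge^e{\cal T}\otimes\cO(K_X)$. Therefore $H^{r-e}(\wedge^e{\cal T}\otimes\cO_W(K_X))\neq0$. The exact sequence of vector bundles
$$
0\to\wedge^e{\cal T}\to\wedge^e{\cal E}\to\wedge^{e-1}{\cal E}\otimes{\cal N}\to\dots\to S^e{\cal N}\to0
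$$
stays exact on $W$, and $\wedge^{e-i}{\cal E}\otimes S^i{\cal N}$ is a sum of bundles $\cO(t)$ with $t\geqslant e+i$. Hence
$$
H^{r-e-i}(\cO_W(K_X+tH))\neq0
$$
for some $0\leqslant i\leqslant e$ and $t\geqslant e+i$. Since $r-e-i\geqslant1$, (\ref{van}) gives $t\leqslant\lambda$. Both claims follow. Q.E.D.\medskip

{\bf Proposition 1.2.} {\it Let $e=2$ and $\lambda<3$. Assume that $W$ has only one component $B$ of codimension 2, that $(X,\Delta)$ is log canonical at its generic point, and that $\deg B=\deg X$. Then $B$ is a linear section of $X$.}\medskip

{\bf Proof.} The scheme $W$ is generically reduced along $B$, so Proposition 1.1 gives $H^{r-2}(\cO_B(K_X+2H))\neq0$. By Serre duality the group
$$
\operatorname{Ext}^1({\cal I}_B(2),\cO_X)=\operatorname{Ext}^2(\cO_B(2),\cO_X)=H^0({\cal E}xt^2(\cO_B(2),\cO_X))
$$
is non-zero. The last sheaf is torsion-free of rank one on $B$. So there is an extension
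$$
0\to\cO_X(-1)\to{\cal F}\to{\cal I}_B(1)\to0
$$
with ${\cal F}$ locally free in codimension 2. The reflexive hull ${\cal F}^{**}$ has $c_1=0$ and $c_2\cdot H^{r-2}=\deg B-\deg X=0$.

Suppose that ${\cal F}^{**}$ has no sections. Then it is slope stable, as $\operatorname{Pic}X={\mathbb Z}H$. A stable reflexive sheaf with $c_1=0$ and $c_2\cdot H^{r-2}=0$ is a flat vector bundle \cite[Corollary 3]{BS}. Since $X$ is simply connected, ${\cal F}^{**}$ is trivial, a contradiction.

Thus ${\cal F}^{**}$ has a section, and $B$ lies in a hyperplane section $X'$ of $X$. A hyperplane section of a non-singular complete intersection has isolated singularities, so $\operatorname{Cl}X'={\mathbb Z}H$ by the theorems of Grothendieck and Lefschetz. Comparing degrees, we see that $B$ is a hyperplane section of $X'$. Q.E.D.\bigskip

{\bf 1.2. Hypertangent divisors.} Let $p\in V$, $p\neq o$.\medskip

{\bf Proposition 1.3.} {\it {\rm(i)} Every effective cycle $Y$ on $V$ of pure codimension $j\leqslant M-2$ satisfies $\mult_pY\leqslant2^{j+2}\deg Y/d$.

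{\rm(ii)} A linear section of $V$ of codimension 2 has multiplicity at most 4 at $p$.}\medskip

{\bf Proof.} (i) We may assume that $Y$ is irreducible and contains $p$. For $1\leqslant a<d_i$ we have on $V$
\begin{equation}\label{trunc}
\Phi_{i,1}+\dots+\Phi_{i,a}=-\Phi_{i,a+1}-\dots-\Phi_{i,d_i}.
\end{equation}
Number these $M$ functions $g_1,\dots,g_M$ so that the corresponding values of $a$ satisfy $a_1\leqslant\dots\leqslant a_M$. The slopes $\beta_i=(a_i+1)/a_i$ are at most 2, and their product is $d$.

Consider the linear system of the functions $\sum_{\alpha\leqslant i}s_\alpha g_\alpha$, where $s_\alpha$ is homogeneous of degree $a_i-a_\alpha$. Its members lie in $|a_iH|$ and have multiplicity at least $a_i+1$ at $p$. By (\ref{trunc}), $i$ of the $M$ local forms vanish on the tangent cone of its base set. By (R1) all $M$ local forms define a set of codimension at least $M-2$, so the base set has codimension at least $i-2$ near $p$.

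Therefore, for $i=j+3,\dots,M$ in turn, we can intersect the current subvariety, which has codimension $i-3$, with a general member of the $i$-th system. Each time we keep a component with the largest ratio $\mult_p/\deg$. This ratio never exceeds 1, so
$$
1\geqslant\frac{\mult_pY}{\deg Y}\,\beta_{j+3}\cdots\beta_M\geqslant\frac{\mult_pY}{\deg Y}\cdot\frac d{2^{j+2}}.
$$

(ii) Assume that the section contains $p$. Choose its two equations so that those of their differentials on $T_pV$ which are non-zero are linearly independent. By (\ref{trunc}) and (R2), their initial forms at $p$ are irreducible, non-proportional and of degree at most 2. The multiplicity is the product of these two degrees. Q.E.D.\bigskip

{\bf 1.3. The multiplier ideal of a mobile system.} Suppose that a mobile system $\Sigma\subset|nH|$ has a maximal singularity $E$ with centre $B\neq o$. Put $a=a(E,V)\geqslant1$, and let $Z=(D_1\circ D_2)$ for general $D_1,D_2\in\Sigma$. Set
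$$
b=\lfloor(M+1)/2\rfloor,\qquad j=M-b-1.
$$
Then $j\geqslant12$ and $b\leqslant j+2$. Let $X$ be a general hyperplane section of $V$; it is non-singular. By the Lefschetz theorem on $X$, every subvariety of codimension 2 in $V$ has degree divisible by $d$. When we apply Subsection 1.1, we replace $\Sigma$ by the average of many general members.

Let $c$ be the largest number not exceeding $14/5$ such that $(V,\frac cn\Sigma)$ is log canonical in codimension 2. It is rational. If this pair is not klt along a subvariety $B_0$ of codimension 2, then the coefficient of $B_0$ in $Z$ is at least $4n^2/c^2$. (Apply (\ref{DP}) below to a general surface section.) Since $\deg Z=n^2d$, we get $c\geqslant2$.

If $c<14/5$, such a $B_0$ exists. As $4/c^2>1/2$, it is unique and has degree $d$. By Proposition 1.2, $B_0\cap X$ is a linear section of $X$. Hence $B_0$ lies in two hyperplanes and, having degree $d$, is a linear section of $V$.

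Let $p\in B$ be a general point. Proposition 1.3 now gives
\begin{equation}\label{e2}
\frac{\mult_pZ}{n^2}\leqslant
\begin{cases}
16&\mbox{if } c=14/5,\\
4\cdot\frac4{c^2}+16\left(1-\frac4{c^2}\right)=16\left(1-\frac3{c^2}\right)&\mbox{if } c<14/5.
\end{cases}
\end{equation}

Choose a rational $c'<c$ with $\frac{c'}n\ord_E\Sigma>ca$. Let $\cJ=\cJ(V,\frac{c'}n\Sigma)$, and let $W$ be its zero scheme. By the definition of the multiplier ideal,
\begin{equation}\label{ordJ}
\ord_E\cJ+1>(c-1)a.
\end{equation}
In particular $B\subset W$. The codimension of $W$ is at least $3>c'$. So Proposition 1.1, applied to $X$, gives $\dim W\leqslant b$.

For $t\geqslant2$ and $q\geqslant1$, Nadel vanishing gives $H^q(V,\cJ(t))=0$. Hence for such $t$ and $q$ we have $H^q(\cO_W(t))=0$, and $H^0(\cO_{\mathbb P}(t))\to H^0(\cO_W(t))$ is onto. The ideal sheaf of $W$ in ${\mathbb P}$ is therefore $(b+3)$-regular, and $(\cJ{\mathfrak m}_p)(b+4)$ is globally generated.

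Let $D_3,\dots,D_j$ be the divisors of general sections of this sheaf. Since $\operatorname{codim}W>j$, the intersection $(Z\circ D_3\circ\dots\circ D_j)$ is proper. By Proposition 1.3,
\begin{equation}\label{ej}
\mult_p(Z\circ D_3\circ\dots\circ D_j)\leqslant16n^2(2b+8)^{j-2}.
\end{equation}
\medskip

{\bf 1.4. Exclusion of the maximal singularity.} We use the inequality of Demailly and Pham \cite[Theorem 1.5]{DP}. Let ${\mathfrak b}$ be an ideal with an isolated zero on a non-singular germ of dimension $j$. Let $e_i({\mathfrak b})$ be the Samuel multiplicity of its restriction to a general $i$-dimensional section, with $e_0({\mathfrak b})=1$. Then
\begin{equation}\label{DP}
\operatorname{lct}({\mathfrak b})\geqslant\sum_{i=1}^j\frac{e_{i-1}({\mathfrak b})}{e_i({\mathfrak b})}.
\end{equation}

Let ${\mathfrak a}$ be the base ideal of $\Sigma$. For a sufficiently divisible integer $N$ put
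$$
{\mathfrak b}={\mathfrak a}^{N/n}+(\cJ{\mathfrak m}_p)^{N/(c-1)}.
$$
Realize $E$ on a log resolution, and let $w$ be the order of vanishing along a component of the fibre of $E\to B$ over $p$. As $p$ is general, $w$ has log discrepancy $a+1+\dim B\leqslant a+b+1$. We have $w\geqslant\ord_E$ on $\cO_{V,p}$ and $w({\mathfrak m}_p)\geqslant1$, so $w({\mathfrak b})>Na$ by (\ref{ordJ}). Thus, after adding $b+1$ general hyperplanes through $p$, the pair $(V,{\mathfrak b}^{1/N})$ is not log canonical at $p$.

Let $Y$ be the section of $V$ by these hyperplanes, so that $\dim Y=j$. The ideal ${\mathfrak b}_Y={\mathfrak b}\cO_{Y,p}$ has an isolated zero, and $\operatorname{lct}({\mathfrak b}_Y)<1/N$ by inversion of adjunction. Put $e_i=e_i({\mathfrak b}_Y)/N^i$. As $Y$ is general, (\ref{e2}) and (\ref{ej}) give
$$
e_2\leqslant\frac{\mult_pZ}{n^2}\leqslant16,\qquad e_j\leqslant16\left(\frac{2b+8}{c-1}\right)^{j-2}.
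$$
Put $x=e_2/16\leqslant1$. Since $j\geqslant12$, we have $\frac{j-2}{2b+8}\geqslant\frac{j-2}{2j+12}\geqslant\frac5{18}$. Apply the inequality of the means to the first two terms of (\ref{DP}), and separately to the other terms:
$$
1>\frac2{\sqrt{e_2}}+(j-2)\left(\frac{e_2}{e_j}\right)^{\frac1{j-2}}\geqslant\psi(x):=\frac1{2\sqrt x}+\frac5{18}(c-1)x^{1/10}.
$$
The function $\psi$ decreases on $(0,1]$. If $c=14/5$, then $\psi(x)\geqslant\psi(1)=1$, a contradiction.

If $c<14/5$, then $x\leqslant1-3/c^2$ by (\ref{e2}). Since $1-3/c^2\geqslant1/4$ and $\frac5{18}4^{-1/10}>0.24$, we get
$$
\psi(x)\geqslant\frac c{2\sqrt{c^2-3}}+0.24(c-1).
$$
The first term is convex in $c$. At $c=5/2$ it has value $0.693\ldots$ and derivative $-0.256\ldots$, so it exceeds $1.3-c/4$ on $[2,14/5]$. Hence $\psi(x)\geqslant1.06-0.01c>1$, again a contradiction. We have shown that every maximal singularity has centre $o$.

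\section{The singular point}

In Subsection 2.1 we derive Theorem 0.3 from a statement about divisors on $Q$. Subsections 2.2--2.4 prove that statement.\bigskip

{\bf 2.1. Restriction to the exceptional divisor.} We write $H$ also for the hyperplane class of $Q$.\medskip

{\bf Theorem 2.1.} {\it Let $Q$ be a non-singular complete intersection of dimension $r\geqslant5$ and index $m\geqslant3$ satisfying {\rm(R0.3)}. Let $\Delta\sim_{\mathbb Q}\lambda H$ be an effective ${\mathbb Q}$-divisor with $\lambda\leqslant2$ and with all coefficients at most 1. Then $(Q,\Delta)$ is log canonical.}\medskip

To apply it, we use the functions
$$
g_{i,j}=(q_{i,\xi_i}+\dots+q_{i,j})|_V,\qquad\xi_i\leqslant j<d_i.
$$
There are $m$ of them. The associated graded ring of $\cO_{V,o}$ is the coordinate ring $R$ of $Q$, and the initial form of $g_{i,j}$ in $R$ is $-q_{i,j+1}$.\medskip

{\bf Proposition 2.1.} {\it Let $\underline f$ be regular and $m\leqslant M-2$. Let $D\in|nH|$, let $D^+$ be its strict transform on $V^+$, and let $\nu=\ord_QD$. Then $\nu\leqslant2n$, and all coefficients of the divisor $D^+|_Q\sim\nu H$ are at most $n$.}\medskip

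{\bf Proof.} We may assume that $\nu>n$. Let $G(z_*)$ be an equation of $D$ of degree at most $n$. By (R0.2) the $q_{i,j}$ form a regular sequence. So ${\mathbb C}[z_*]$ is a free module over the polynomial ring ${\mathbb C}[q_{i,j}]$, with a homogeneous basis $\{h_\beta\}$. On $V$ we have $q_{i,j}=g_{i,j}-g_{i,j-1}$, where $g_{i,\xi_i-1}=g_{i,d_i}=0$. Hence $G|_V$ is a linear combination of products
$$
h_\beta\prod g_{i,j}^{\alpha_{i,j}}\quad\mbox{with}\quad\deg h_\beta+\sum j\alpha_{i,j}\leqslant n.
$$
The initial forms $\pm h_\beta\prod q_{i,j+1}^{\alpha_{i,j}}$ of these products are linearly independent in $R$, and their degrees are at most $n+\sum\alpha_{i,j}$. Thus the initial form $G_\nu$ of $G|_V$, which is the equation of $D^+|_Q$, lies in $I^{\nu-n}$. Here $I\subset R$ is the ideal generated by the $q_{i,j}$ with $j>\xi_i$.

Since $\dim\Gamma=M-1-m\geqslant1$, the ideal $I$ is prime. It is generated by a regular sequence of forms of degree at least 2, so its powers are primary and it contains no non-zero linear form. Write $G_\nu=h^eG'$ with $h$ linear and $e\geqslant0$. Then $G'\in I^{\nu-n}$, whence $\nu-e\geqslant2(\nu-n)$. This gives $\nu\leqslant2n$ and $e\leqslant n$. Finally, a component of $D^+|_Q$ which is not a hyperplane section has coefficient at most $\nu/2\leqslant n$. Q.E.D.\medskip

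{\bf Proof of Theorem 0.3.} Let $3\leqslant m\leqslant M-2$ and $D\in|nH|$. By Proposition 2.1 and Theorem 2.1, the pair $(Q,\frac1nD^+|_Q)$ is log canonical. By inversion of adjunction, so is $(V^+,Q+\frac1nD^+)$ near $Q$. Let $E$ be a divisor over $V$ with centre $o$, and put $t=\ord_EQ\geqslant1$. Then
$$
\frac1n\ord_ED\leqslant a(E,V^+)+1-t+\frac\nu nt\leqslant a(E,V^+)+(m-1)t=a(E,V).
$$
So no maximal singularity has centre $o$, and $V$ is superrigid by Section 1.

If $m=M-1$, then $o$ is an ordinary double point and the known argument applies. Suppose that $\Sigma$ has a maximal singularity. By Section 1, the pair $(V,\frac1n\Sigma)$ is canonical outside $o$ and not at $o$. The $4n^2$-inequality of \cite{P4n}, valid for ordinary double points in dimension at least 6, gives $\mult_oZ>8n^2$. But the hypertangent divisors at $o$ give $\mult_oZ\leqslant4n^2\mult_oV=8n^2$; this estimate of \cite[Subsection 1.3]{P17} uses only (R0.1) and (R0.2).

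Finally, let $m=2$. The two functions $g_{i,j}$ define divisors $R_1\sim j_1H$ and $R_2\sim j_2H$, of orders $j_1+1$ and $j_2+1$ along $Q$. The pencil spanned by $j_2R_1$ and $j_1R_2$ lies in $|j_1j_2H|$ and has order greater than $j_1j_2$ along $Q$. By (R0.2) none of its fixed components contains $o$. As $a(Q,V)=1$, the divisor $Q$ is a maximal singularity of its mobile part. Q.E.D.\bigskip

{\bf 2.2. Valuations and derivations.} Below, a valuation of a function field $L$ is either a positive rational multiple of a divisorial valuation or the trivial one. This class is closed under restriction to subfields.

Call a transcendence basis $(y_i)$ of $L$ {\it monomial} for $w$ if the value of every polynomial in the $y_i$ is the least of the values of its monomials. For example, local coordinates at a point of a prime divisor, one of which is its equation, form a monomial basis for the order along that divisor.

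Call a derivation $\eta$ {\it logarithmic} for $w$ if $w(\eta f)\geqslant w(f)$ for all $f\in L$. If $(y_i)$ is monomial, the derivations $\delta_i=y_i\partial/\partial y_i$ are logarithmic. This is clear on ${\mathbb C}(y_*)$. It passes to $L$ because, in residue characteristic zero, a finite extension of complete discretely valued fields is an unramified extension followed by adjoining a root of a uniformizer. Consequently:
\begin{itemize}
\item every form $\dl f$ is a combination of the $\dl y_i$ with coefficients of non-negative value;
\item $\eta$ is logarithmic if and only if $w(\eta y_i/y_i)\geqslant0$ for all $i$.
\end{itemize}
Suppose that $w$ is centred on a non-singular model with a nowhere vanishing top form $\omega=h\bigwedge_i\dl y_i$. Then the log discrepancy $A(w)$ equals $w(h)$.\bigskip

{\bf 2.3. Lifting a valuation to a family of lines.} Suppose that Theorem 2.1 fails. Multiplying $\Delta$ by its log canonical threshold, we may assume that $\lambda<2$, that all coefficients are less than 1, and that $(Q,\Delta)$ is log canonical but not klt. Take a resolution $\pi\colon\widetilde Q\to Q$ and a prime divisor $E\subset\widetilde Q$ such that $v=\ord_E$ satisfies $A(v)=v(\Delta)$. The non-klt locus has codimension at least $2>\lambda$. So $C=\pi(E)$ has dimension at most $r/2$ by Proposition 1.1. We will construct a valuation $v'$ with $A(v')<v'(\Delta)$.

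Let $y_1,\dots,y_r$ be local coordinates on $\widetilde Q$, one of which, denoted also by $u$, is an equation of $E$. Regard the forms $\dl y_i$ as rational sections of $\pi^*\Omega_Q$, and let $\tau$ be the largest order of their poles along $E$. Number the coordinates so that it is attained by $\dl y_1$. At a general point $\tilde x\in E$ the section $u^\tau\dl y_1$ is regular and non-zero. It defines a hyperplane $\Lambda\subset T_xQ$, where $x=\pi(\tilde x)$ is a non-singular point of $C$. By (R0.3) there is a line $\ell\subset Q$ through $x$ which is not tangent to $C$ and whose direction is a simple zero of the local forms on $\Lambda$.

There are $r+1-m$ local forms, and they define the space of pointed lines locally in ${\mathbb P}(T_Q)$. So this space is smooth over $Q$ at $(\ell,x)$, of relative dimension $m-2$. Hence the variety of lines on $Q$ is non-singular of dimension $r+m-3$ at $\ell$. Cut it by $m-3$ general hypersurfaces through $\ell$ and shrink. We get a non-singular $r$-dimensional family $F\ni\ell$ such that $F\cap F_x$ is a curve, non-singular and transversal to ${\mathbb P}(\Lambda)$ at $\ell$.

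Take an affine chart $Q^0\ni x$ and an affine coordinate $t$ which is not constant on $\ell$. Parametrizing the lines by $t$, we obtain a morphism
$$
U=F\times{\mathbb A}^1_t\to Q^0.
$$
It is smooth at $(\ell,x)$, and the affine coordinates pull back to polynomials of degree at most 1 in $t$. Put
$$
K={\mathbb C}(Q)\subset L={\mathbb C}(U)=K'(t),\qquad K'={\mathbb C}(F).
$$
Let $\partial$ be the derivation $\partial/\partial t$ of $K'(t)$, and put $y_0=(\partial y_1)/y_1$.

Near the point $(\ell,\tilde x)$, the variety $\widetilde U=U\times_Q\widetilde Q$ is smooth over $\widetilde Q$ of relative dimension 1, and $\theta=u^\tau y_0$ is regular. On the fibre over $\tilde x$ the function $\theta$ is the equation of ${\mathbb P}(\Lambda)$, so it has a simple zero. Thus $y_1,\dots,y_r,\theta$ are local coordinates on $\widetilde U$. For rational $s\leqslant\tau$ define a valuation $w_s$ of $L$ by
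$$
w_s\Big(\sum_ic_i\theta^i\Big)=\min_i\big(\ord_Ec_i+i(\tau-s)\big),
$$
where the $c_i$ are holomorphic germs on $\widetilde Q$ at $\tilde x$. Then $w_s|_K=v$, $w_s(y_0)=-s$, and $y_0,y_1,\dots,y_r$ is a monomial basis for $w_s$. For fixed $f\neq0$ the function $s\mapsto w_s(f)$ is continuous and piecewise linear with integer coefficients.

Let $\delta_0,\dots,\delta_r$ be the derivations attached to this basis. Note that $\delta_0$ kills $K$ and equals $\theta\,\partial/\partial\theta$. Write
$$
\eta=y_0^{-1}\partial=\delta_1+\sum_{i\neq1}a_i\delta_i,\qquad a_i\in L.
$$

{\bf Lemma 2.1.} {\it There is a rational $\rho\in[1,\tau]$ such that $\eta$ is logarithmic for $w_\rho$ and $w_\rho(\delta_0a_i)=0$ for some $i\in\{0,2,\dots,r\}$.}\medskip

{\bf Proof.} First, $\eta$ is logarithmic for $w_\tau$, which is the order along $\{u=0\}$. Indeed, $w_\tau(\eta y_i/y_i)\geqslant0$ for $i\geqslant1$ by the choice of $\tau$. Take a regular function $z$ on $F$ restricting to a local coordinate on $F\cap F_x$. Then $y_1,\dots,y_r,z$ is a monomial basis for $w_\tau$, and $\eta z=0$.

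Next, $\eta$ is not logarithmic for $s<1$. Since $\ell$ is not tangent to $C$, there is a function $g\in\cO_{Q,x}$ vanishing on $C$ with $\partial g\neq0$ at $(\ell,x)$. Then $w_s(\eta g/g)=s-v(g)\leqslant s-1$.

Let $\rho$ be the least $s$ for which $w_s(a_i)\geqslant0$ for all $i$. Then $\rho\in[1,\tau]$ is rational. For some $i$ we have $w_\rho(a_i)=0$, and $w_s(a_i)<0$ for $s$ slightly less than $\rho$. Write $a_i$ as a quotient of two series in $\theta$. For these $s$ each of the two series has a single term of least value, say of degrees $e_1$ and $e_2$ in $\theta$. As $w_s(a_i)$ is not constant, $e_1\neq e_2$. The function $\delta_0a_i/a_i$ differs from $e_1-e_2$ by an element of positive value, so $w_s(\delta_0a_i)=w_s(a_i)$. It remains to let $s$ tend to $\rho$. Q.E.D.\bigskip

{\bf 2.4. Moving the valuation along the lines.} Put $w=w_\rho$. Define a valuation $w'$ of $L=K'(t)$ by
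$$
w'\Big(\sum c_it^i\Big)=\min_iw(c_i),\qquad c_i\in K',
$$
and let $v'=w'|_K$. The affine coordinates have non-negative value, so $v'$ is centred on $Q^0$.

Since $\eta$ is logarithmic, $w(\partial f)\geqslant w(f)-\rho$ for all $f\in L$. Also $w(t)\geqslant0$. By Taylor's formula, the coefficients of a polynomial $P\in K'[t]$ are ${\mathbb Q}[t]$-linear combinations of the derivatives $\partial^iP$ with $i\leqslant\deg P$. Hence
\begin{equation}\label{gauss}
w(P)-\rho\deg P\leqslant w'(P)\leqslant w(P).
\end{equation}
On $Q^0$ we can write $\Delta=\frac\lambda e\{G=0\}$, where $G$ is a polynomial of degree at most $e$. So (\ref{gauss}) gives
\begin{equation}\label{loss}
v'(\Delta)\geqslant v(\Delta)-\lambda\rho.
\end{equation}

{\bf Lemma 2.2.} {\it We have $A(v')\leqslant A(v)-2\rho$.}\medskip

{\bf Proof.} Let $\omega$ be a nowhere vanishing $r$-form on $Q^0$, pulled back to $U$. Let $\iota$ denote contraction and ${\cal L}$ the Lie derivative. We compute $\Theta={\cal L}_\partial\iota_\partial\omega$ in two ways.

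Let $z_1,\dots,z_r$ be a monomial basis for $w|_{K'}$. Then $z_1,\dots,z_r,t$ is monomial for $w'$. As $\omega$ is regular on $F\times{\mathbb A}^1$,
$$
\iota_\partial\omega=\sum_iP_i\bigwedge_{j\neq i}\dl z_j,\qquad\Theta=\sum_i(\partial P_i)\bigwedge_{j\neq i}\dl z_j,\qquad P_i\in K'[t].
$$
Writing $\omega$ in a monomial basis for $v'$, we see from Subsection 2.2 that $w'(P_i)\geqslant A(v')$. By (\ref{gauss}),
$$
w(\partial P_i)\geqslant w'(\partial P_i)\geqslant w'(P_i)\geqslant A(v').
$$
For $i\neq1$ put $\varepsilon_i=\dl y_i-a_i\,\dl y_1$. Then for every $f\in L$
\begin{equation}\label{df}
df=(\eta f)\,\dl y_1+\sum_{i\neq1}(\delta_if)\,\varepsilon_i.
\end{equation}
Since $\eta z_j=0$, each $\dl z_j$ is a combination of the $\varepsilon_i$ with coefficients of non-negative $w$-value. So when $\Theta$ is expanded in exterior products of the $\varepsilon_i$, every coefficient has $w$-value at least $A(v')$.

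On the other hand, $\omega=h\,\dl y_1\wedge\dots\wedge\dl y_r$ with $h\in K$ and $v(h)=A(v)$. Hence
$$
\iota_\partial\omega=hy_0\,\varepsilon_2\wedge\dots\wedge\varepsilon_r.
$$
This form is killed by $\iota_\eta$, so $\Theta=y_0{\cal L}_\eta\iota_\partial\omega$. By (\ref{df}), ${\cal L}_\eta\varepsilon_i=da_i-(\eta a_i)\,\dl y_1=\sum_{j\neq1}(\delta_ja_i)\varepsilon_j$. Therefore
$$
\Theta=hy_0^2\Big(\gamma\,\varepsilon_2\wedge\dots\wedge\varepsilon_r+\sum_{i\geqslant2}\pm(\delta_0a_i)\,\varepsilon_0\wedge\varepsilon_2\wedge\dots\wedge\widehat{\varepsilon_i}\wedge\dots\wedge\varepsilon_r\Big),
$$
where $\gamma=\eta h/h+a_0+\sum_{i\geqslant2}\delta_ia_i$.

At least one coefficient in the brackets has $w$-value at most 0. Indeed, suppose that $w(\delta_0a_i)>0$ for all $i\geqslant2$. Then $w(\delta_0a_0)=0$ by Lemma 2.1. The $\delta_i$ commute and $\delta_0h=0$, so
$$
\delta_0\gamma=\delta_0a_0+\sum_{i\geqslant2}\Big(\frac{\delta_ih}h\,\delta_0a_i+\delta_i\delta_0a_i\Big)
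$$
has value 0. As $\delta_0$ is logarithmic, $w(\gamma)\leqslant0$.

Comparing the two computations, we get $A(v')\leqslant w(hy_0^2)=A(v)-2\rho$. Q.E.D.\medskip

By (\ref{loss}) and Lemma 2.2,
$$
A(v')-v'(\Delta)\leqslant-(2-\lambda)\rho<0.
$$
This is impossible for the log canonical pair $(Q,\Delta)$; for trivial $v'$ the left hand side is 0. Theorem 2.1 is proved, and with it Theorem 0.3.

\section{Regular complete intersections}

We now prove Theorem 0.2. Conditions (R0.1) and (R0.2) hold for a general tuple by Bertini's theorem. Subsection 3.1 deals with (R1) and (R2), and Subsections 3.2 and 3.3 deal with (R0.3).\bigskip

{\bf 3.1. Non-singular points.} Let $p\neq o$. Take homogeneous coordinates with $p=(1:0:\dots:0)$ and $o=(0:\dots:0:1)$, and let $u_1,\dots,u_{M+k}$ be the affine coordinates at $p$. The condition $\mult_of_i\geqslant\xi_i$ forbids certain monomials, all divisible by $u_{M+k}$, and leaves the other coefficients free.

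Assume that $p\in V$, which costs $k$ conditions, and fix the linearly independent forms $\Phi_{i,1}$. Choose a subspace $T\subset T_pV\cap\{u_{M+k}=0\}$ of dimension $M-1$. The restrictions of the $M$ local forms to $T$ are then arbitrary and independent. Since $p$ depends on $M+k$ parameters, it is enough to show that a failure of (R1) or (R2) imposes more than $M$ conditions on these restrictions.

If (R2) fails, some non-trivial combination of $k$ quadratic forms on $T$ has rank at most 2. This costs at least $\binom{M-2}2-(k-1)>M$ conditions, as $k\leqslant M$.

If (R1) fails, the $M$ forms vanish on an irreducible curve $C\subset{\mathbb P}(T)={\mathbb P}^{M-2}$. Fix its linear span $X_0$, of dimension $s$, and go through the forms in order. If the $i$-th form vanishes on $X_{i-1}$, put $X_i=X_{i-1}$. Otherwise let $X_i$ be a component of its zero set on $X_{i-1}$ that contains $C$. Given the first $i$ forms, there are finitely many possibilities for $X_i$.

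The second case occurs at most $s-1$ times. Each occurrence of the first costs at least $2s+1$ conditions, because the form has degree at least 2, and $X_{i-1}$ is irreducible, has positive dimension and spans $X_0$. Letting $X_0$ vary, we get codimension at least
$$
(M-s+1)(2s+1)-(s+1)(M-2-s)=s(M-2-s)+6s+3\geqslant M+6
$$
for $1\leqslant s\leqslant M-2$. So (R1) and (R2) hold for a general tuple.\bigskip

{\bf 3.2. Simple zeros.} Put $N=\dim Q-2=M-3\geqslant23$. For $m\geqslant3$ there are at most $N$ local forms at a point $x\in Q$. Once $x$, the linear parts of the equations and $\Lambda\cong{\mathbb C}^{N+1}$ are fixed, the restrictions of these forms to $\Lambda$ are arbitrary. The pairs $(x,\Lambda)$ on $Q$ depend on $2N+3$ parameters. Hence the following fact shows that a general $Q$ satisfies (R0.3).\medskip

{\bf Proposition 3.1.} {\it Let $N\geqslant22$, $s\leqslant N$ and $e_1,\dots,e_s\geqslant2$. In the space of tuples of forms of degrees $e_1,\dots,e_s$ on ${\mathbb C}^{N+1}$, let ${\cal B}$ consist of those whose simple zeros span a subspace of dimension at most $(N+2)/2$. Then $\operatorname{codim}{\cal B}\geqslant2N+4$.}\medskip

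The proof uses a lemma on matrices whose entries are linear forms in two variables. Call such a matrix {\it deficient} if its columns are linearly dependent over the field of rational functions.\medskip

{\bf Lemma 3.1.} {\it {\rm(i)} For $a\geqslant b$, the deficient $a\times b$ matrices have codimension at least $2a-b+1$.

{\rm(ii)} Fix all but $b$ columns of a square matrix, and assume that the fixed columns form a non-deficient matrix. Then deficiency imposes at least $b+1$ conditions on the other columns.}\medskip

{\bf Proof.} (i) A polynomial kernel vector of minimal degree $e$ has $e+1$ linearly independent coefficient vectors \cite[Chapter XII, \S3]{Gan}. Such a vector imposes $(e+2)a$ independent conditions on the matrix, and up to a scalar it depends on $(e+1)b-1$ parameters. The difference is at least $2a-b+1$.

(ii) The condition defines a closed cone, so it suffices to bound its codimension within a linear subspace. Choose rows in which the fixed columns have a non-zero maximal minor, and set the other columns equal to zero in these rows. Then apply (i) to the remaining $b\times b$ block. Q.E.D.\bigskip

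{\bf 3.3. Proof of Proposition 3.1.} The pairs consisting of a tuple and a simple zero form a variety that is smooth over the space of tuples. Hence ${\cal B}$ is closed. It is also a cone, so its codimension is at least that of its preimage under any linear map. We construct a suitable map.

Let $\sigma=2N+4+\lfloor(N+2)/4\rfloor$, and take general lines $\ell_i={\mathbb P}(P_i)\subset{\mathbb P}^N$, $i=1,\dots,\sigma$. Let ${\cal G}$ be the space of tuples $(g_1,\dots,g_N)$ of quadratic forms such that $g_1,\dots,g_{N-1}$ vanish on all these lines. For a fixed general linear form $z$, send such a tuple to
$$
(z^{e_1-2}g_1,\dots,z^{e_s-2}g_s).
$$
A simple zero of $(g_1,\dots,g_N)$ with $z\neq0$ is a simple zero of the image. Let ${\cal B}'\subset{\cal G}$ be the preimage of ${\cal B}$.

By the Hartshorne--Hirschowitz theorem \cite{HH}, $\sigma'$ general lines in ${\mathbb P}^{N'}$, $N'\geqslant3$, impose independent conditions on quadrics if $3\sigma'\leqslant\binom{N'+2}2$. For $N\geqslant22$ we have
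$$
3(\sigma-3)\leqslant\binom{N-4}2.
$$
So the theorem applies to our lines, and also to the images of $\sigma-3$ of them under the projection from the span of the other three. This has two consequences.
\begin{itemize}
\item[(a)] The restrictions $g_N|_{\ell_i}$ are arbitrary and independent.
\item[(b)] A quadratic form vanishing on three of the lines can be made to vanish on all of them by adding a form whose kernel contains the span of those three.
\end{itemize}

We denote the polar bilinear form of $g_\alpha$ by the same letter. For a subspace $S\subset{\mathbb C}^{N+1}$ let $J_i(S)$ be the matrix $(g_\alpha(x,y))$, where $\alpha\leqslant N-1$ and $y$ runs through a basis of $S$. Its entries are linear forms in $x\in P_i$. When $S$ is a complement to $P_i$, this is a square matrix, which we denote by $J_i$. Call the line $\ell_i$ {\it degenerate} if $\det J_i\equiv0$.\medskip

{\bf Lemma 3.2.} {\it Degeneracy of one given line has codimension at least $N$ in ${\cal G}$. Degeneracy of four given lines has codimension at least $3N-7$.}\medskip

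{\bf Proof.} Write ${\mathbb C}^{N+1}=P_1\oplus P_2\oplus P_3\oplus S$ with $P_4\subset S$. By (b), the restrictions of the bilinear forms $g_1,\dots,g_{N-1}$ to $P_i\times P_j$ ($i<j\leqslant3$) and to $P_i\times S$ ($i\leqslant3$) are arbitrary and independent. So $J_1$ is arbitrary, and Lemma 3.1(i) gives the first claim.

Degeneracy of both $\ell_1$ and $\ell_2$ costs at least $2N-3$ conditions on $(J_1,J_2)$. Indeed, if $J_2(P_1)$ is deficient, this alone costs $2N-3$. If it is not, then for fixed $J_1$ the degeneracy of $\ell_2$ costs $N-2$ further conditions, by Lemma 3.1(ii).

Now let $\ell_1,\dots,\ell_4$ be degenerate. If $J_3(P_1+P_2)$ is not deficient, the degeneracy of $\ell_3$ imposes $N-4$ further conditions on $J_3(S)$. The total is at least $3N-7$. By symmetry the same holds if $J_4(P_1+P_2)$ is not deficient. Finally, these two $(N-1)\times4$ matrices are independent, so deficiency of both costs $2(2N-5)\geqslant3N-7$. Q.E.D.\medskip

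Call a non-degenerate line $\ell_i$ {\it good} if $g_N$ has two distinct zeros on it, both outside $\{z\det J_i=0\}$. These are simple zeros of $(g_1,\dots,g_N)$, and they span $P_i$. The lines are general, so a tuple in ${\cal B}'$ has at most $\lfloor(N+2)/4\rfloor$ good lines. Thus at least $2N+4$ lines are not good.

For fixed $g_1,\dots,g_{N-1}$, each non-degenerate line that is not good imposes one condition on $g_N$. These conditions are independent by (a). If no line is degenerate, we get codimension at least $2N+4$. If one, two or three lines are degenerate, Lemma 3.2 gives at least $N+(2N+1)$. If four or more are degenerate, it gives at least $3N-7$. In every case the codimension of ${\cal B}'$ is at least $2N+4$.

This proves Proposition 3.1, and completes the proof of Theorems 0.2 and 0.1. Q.E.D.

\end{document}
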